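\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}

\newcommand{\alg}[1]{\mathcal{#1}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\eps}{{\varepsilon}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[A short computation of Brown measures]{A short computation of Brown's
spectral measure for some free sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulae of Biane and Lehner for the determinant
and the Brown measure of $a+b$, where $a$ is any element of a finite von
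Neumann algebra and $b$ is a free Haar unitary or circular element. The
determinant is found as a maximum over one real parameter, by means of an
algebraic identity valid for all $R$-diagonal $b$. Neither $R$- and
$S$-transforms nor subordination are needed. The spectra, the example
$u_n+u_\infty$ and the elliptic law follow.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BL} Biane and Lehner studied the spectrum and the Brown measure of a
free sum $a+b$, where $a$ is an arbitrary element of a finite von Neumann
algebra and $b$ is $R$-diagonal. Besides a general procedure they found, and
this is their main result, explicit formulae for the Fuglede--Kadison
determinant $\Delta$ when $b$ is a Haar unitary $u$ or a circular element
$C_t$ of variance $t$. Our aim is to derive these formulae directly from the
definition of freeness. We obtain them in the form
\begin{equation}\label{eq:intro}
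\begin{aligned}
\Delta(a+u)^2&=\max_{0\le q\le1}\Delta(q\,a^*a+1-q),\\
\Delta(a+C_t)^2&=\max_{w\ge0}\,e^{-w/t}\Delta(a^*a+w),
\end{aligned}
\end{equation}
which requires no assumption on $a$ and no distinction of cases.

In \cite{BL} the Haar case is taken from the analysis of $R$-diagonal elements
by Haagerup and Larsen \cite{HL}. In the circular case $\Delta(\lambda-a-C_t)$
is computed for $\lambda\notin\sigma(a)$, by differentiating in $t$ and
applying results of \cite{Biane} on free convolution with a semi-circle law.
Later Ho and Zhong \cite{HZ} treated self-adjoint $a$ by the Hamilton--Jacobi
method, Zhong \cite{Zhong} treated all $a$ and $\lambda$ by operator-valued
subordination, and Belinschi, Yin and Zhong \cite{BYZ} showed that the Brown
measure of $a+C_t$ has no singular part. The most direct approach known to us
is that of Bercovici, Kitagawa and Zhong \cite{BKZ}. It combines the addition
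rule for $R$-diagonal elements with the subordination theorem, integrates the
subordination relation, and classifies the boundary values of the
subordination functions by Denjoy--Wolff theory. That paper goes further than
we do, since it allows unbounded operators and describes the Brown measure for
every $R$-diagonal $b$.

The proof below uses none of these results. Its tool is a factorization due to
Haagerup \cite{Haagerup}, which Haagerup and Larsen already applied to the
determinant of $uh-\lambda$, and which was used to locate spectra in
\cite{Lehner} and \cite{BBH}. What we add are two observations. First, if the
factorization is applied to the regularized determinant
$\Delta(|a+b|^2+\eps^2)$, then the norm inequality it requires holds
automatically, and strictly. Secondly, for $u$ and $C_t$ its remaining
hypothesis is the equation for a critical point of a function of one real
variable. It is therefore enough to take a maximum of this function. We never
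have to follow the maximizer as $\eps\to0$, because the maximal values converge
for an obvious reason. In the circular case the outcome is the Hopf--Lax formula
for the differential equation found in \cite{BL}. Related variational formulae
appear in \cite{CBG}, for free convolutions outside their support, and in
\cite{Kargin}, for matrix semi-circular elements.

The plan is the following. Section~2 fixes the notation and proves two lemmas
on freeness. Section~3 contains the identity for a general $R$-diagonal
summand. In section~4 we deduce \eqref{eq:intro}, and from it the formulae of
\cite{BL}, the Brown measures and the spectra. Section~5 gives examples.

\section{Preliminaries}

\subsection{Determinants and Brown measures}
Let $\alg M$ be a von Neumann algebra with a faithful normal tracial state
$\tau$. We write $\tau$ also for the normalized trace of $M_2(\alg M)$. Free
always means $*$-free, and centered means of trace zero. Since only
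$*$-distributions matter, we may enlarge $\alg M$ whenever convenient. We put
$\|x\|_2^2=\tau(x^*x)$, and $\|x^{-1}\|_2^2=\int r^{-2}\,d\mu_{|x|}(r)\le\infty$
whether or not $x$ is invertible.

The determinant is defined by $\log\Delta(x)=\int\log r\,d\mu_{|x|}(r)$. It is
multiplicative and satisfies $\log\Delta(e^x)=\Re\tau(x)$, see \cite{FK}. The
Brown measure \cite{Brown} is the probability measure $\mu_x$, supported in
$\sigma(x)$, for which
$\log\Delta(\lambda-x)=\int\log|\lambda-z|\,d\mu_x(z)$. Thus
$\mu_x=\frac2\pi\,\partial_{\bar\lambda}\partial_\lambda\log\Delta(\lambda-x)$
as a distribution.

For $r>0$ let
$$
L_x(r)=\tfrac12\,\tau\bigl(\log(x^*x+r^2)\bigr),\qquad\text{so that}\qquad
L_x'(r)=r\,\tau\bigl((x^*x+r^2)^{-1}\bigr).
$$
Then $L_x(r)$ decreases to $\log\Delta(x)$ as $r\downarrow0$, and by Jensen's
inequality
\begin{equation}\label{eq:jensen}
r\le 1/L_x'(r)\le r+\|x\|_2^2/r .
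\end{equation}

An element is \emph{$R$-diagonal} if it has the $*$-distribution of $uh$, where
$h\ge0$ and $u$ is a Haar unitary free from $h$. A circular element $C_t$ is
$S+iS'$, with $S,S'$ free semi-circular elements of variance $t/2$. By
Voiculescu's polar decomposition \cite{VDN}, it is $R$-diagonal and the
symmetrized distribution of $|C_t|$ is the semi-circle law of variance $t$. The
Cauchy transform $G=G(\zeta)$ of this law satisfies
\begin{equation}\label{eq:semicircle}
\zeta=1/G+tG .
\end{equation}

\subsection{Products of centered elements}
The following lemma is due to Haagerup and Larsen \cite{HL}. We include a
proof, since it is short.

\begin{Lemma}\label{lmm:product}
Let $x,y$ be free and centered. Then $xy$ has spectral radius
$\kappa=\|x\|_2\|y\|_2$, and if $\kappa<1$ then $\Delta(1-xy)=1$.
\end{Lemma}
\begin{proof}
Let $\alg A$ and $\alg B$ be the unital $*$-algebras generated by $x$ and by
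$y$. By freeness the $L^2$-space of the algebra they generate is the orthogonal
sum $\IC1\oplus H_{\alg A}\oplus H_{\alg B}$, where $H_{\alg A}$ and
$H_{\alg B}$ are spanned by the alternating products of centered elements with
first factor in $\alg A$ and in $\alg B$ respectively. Every centered element
of $\alg A$ maps $H_{\alg A}^\perp$ into $H_{\alg A}$. Applied to
$x^*x-\tau(x^*x)$, this gives $\|x\xi\|_2=\|x\|_2\|\xi\|_2$ for
$\xi\in H_{\alg A}^\perp$. The same holds for $x^*$, and for $y$ and $y^*$ on
$H_{\alg B}^\perp$. Hence $xy$ maps $H_{\alg A}$ into itself, its adjoint
$y^*x^*$ maps $H_{\alg A}^\perp$ into itself, and both restrictions multiply
norms by $\kappa$. So $xy$ is block triangular with diagonal blocks of norm at
most $\kappa$, and $\|(y^*x^*)^n\|_2=\kappa^n$. This proves the first claim. If
$\kappa<1$, then $1-xy$ is the exponential of the norm convergent series
$-\sum_{n\ge1}(xy)^n/n$, all of whose terms are centered.
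\end{proof}

\subsection{Passage to $2\times2$ matrices}
To $x\in\alg M$ we attach the skew-adjoint matrix
$$
\hat x=\begin{bmatrix}0&x\\-x^*&0\end{bmatrix}.
$$
Its odd powers are off-diagonal, and $\hat x^2=-\diag(xx^*,x^*x)$, where $xx^*$
and $x^*x$ have the same distribution. Consequently a centered element of
$C^*(1,\hat x)$ has centered diagonal entries. Moreover
$|r+\hat x|^2=r^2-\hat x^2$ and
$(r+\hat x)^{-1}=(r-\hat x)(r^2-\hat x^2)^{-1}$ for $r>0$, whence
\begin{equation}\label{eq:hat}
\begin{gathered}
\log\Delta(r+\hat x)=L_x(r),\\
\tau\bigl((r+\hat x)^{-1}\bigr)=L_x'(r),\qquad
\|(r+\hat x)^{-1}\|_2^2=L_x'(r)/r .
\end{gathered}
\end{equation}
The next lemma is a known form of the addition rule for $R$-diagonal elements,
cf.\ \cite{NS}, \cite{NSS}.

\begin{Lemma}\label{lmm:free}
If $b$ is $R$-diagonal and free from $a$, then $\hat a$ and $\hat b$ are free.
\end{Lemma}
\begin{proof}
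Let $b=uh$, and let $u_2$ be a further Haar unitary, with $a,u,h,u_2$ free.
Replacing $h$ by $u_2hu_2^*$ does not change the joint distribution of $a,u,h$.
So we may assume that $b=u_1hu_2^*$, where $u_1=uu_2$ and $u_2$ are free Haar
unitaries, free from $\alg N=W^*(a,h)$. Then $\hat b=W\hat hW^*$ with
$W=\diag(u_1,u_2)$.

Consider an alternating product of at least two centered elements of
$C^*(1,\hat a)$ and $W\,C^*(1,\hat h)\,W^*$. Its entries are sums of words
$$
x_0g_1x_1g_2\cdots g_nx_n,\qquad
n\ge2,\quad x_j\in\alg N,\quad g_j\in\{u_1^{\pm1},u_2^{\pm1}\}.
$$
If $g_{j+1}=g_j^{-1}$, then $x_j$ is a diagonal entry of a centered element of
$C^*(1,\hat a)$ or $C^*(1,\hat h)$, so it is centered. Now split every $x_j$
into a scalar and a centered part. No scalar occurs between two letters which
cancel. Hence we get a combination of alternating products of centered elements
of $\alg N$ and nonempty reduced words in $u_1,u_2$, and these have trace zero.
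\end{proof}

\section{Adding an $R$-diagonal element}

\begin{Theorem}\label{thm:identity}
Let $b$ be $R$-diagonal and free from $a$, and let $\eps>0$. If $r,s>0$ satisfy
\begin{equation}\label{eq:match}
L_a'(r)=L_b'(s)=\frac1{r+s-\eps},
\end{equation}
then
\begin{equation}\label{eq:identity}
L_{a+b}(\eps)=L_a(r)+L_b(s)-\log(r+s-\eps).
\end{equation}
\end{Theorem}
\begin{proof}
Put $A=r+\hat a$, $B=s+\hat b$, $\rho=r+s-\eps$, and
$$
x=\rho A^{-1}-1,\qquad y=\rho B^{-1}-1 .
$$
These two elements are free by Lemma~\ref{lmm:free}. By \eqref{eq:hat} and
\eqref{eq:match} they are centered, and
$$
\|x\|_2^2=\frac\rho r-1=\frac{s-\eps}r,\qquad
\|y\|_2^2=\frac\rho s-1=\frac{r-\eps}s .
$$
Thus $\|x\|_2\|y\|_2<1$, and $\Delta(1-xy)=1$ by Lemma~\ref{lmm:product}. It
remains to take determinants in Haagerup's factorization
\[
A(1-xy)B=AB-(\rho-A)(\rho-B)=\rho\,(\eps+\hat a+\hat b).\qedhere
\]
\end{proof}

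Equations \eqref{eq:match} always have a solution. Indeed, with
$H_x(r)=1/L_x'(r)-r$ they read $s=\eps+H_a(r)$, $r=\eps+H_b(s)$, and by
\eqref{eq:jensen} the continuous map $r\mapsto\eps+H_b(\eps+H_a(r))$ sends the
interval $[\eps,\eps+\|b\|_2^2/\eps]$ into itself. Applying the theorem to
$\lambda-a$ and $-b$ and letting $\eps\to0$, we therefore get
$\log\Delta(\lambda-a-b)$ for every $\lambda$ from the distributions of
$|\lambda-a|$ and $|b|$. This takes the place of the general procedure of
\cite[section~3]{BL}. Identity \eqref{eq:identity} is also found in
\cite[section~2]{BKZ}, where $ir$ and $is$ arise as values of subordination
functions.

\section{Haar unitary and circular cases}

From now on $a$ is arbitrary, $b$ is free from $a$, and we treat together the
two cases
$$
b=u,\quad k(w)=\log(1+w)\qquad\text{and}\qquad b=C_t,\quad k(w)=w/t .
$$

\subsection{The determinant}

\begin{Theorem}\label{thm:main}
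In both cases
$$
2\log\Delta(a+b)=\sup_{w>0}\,\bigl\{\tau(\log(a^*a+w))-k(w)\bigr\}.
$$
\end{Theorem}
This is \eqref{eq:intro}, with $q=1/(1+w)$ in the Haar case.
\begin{proof}
Put $c(v)=\frac12k(v^2)$ and fix $\eps>0$. The function
$L_a(v+\eps)-c(v)$ attains its maximum over $[0,\infty)$. Indeed, in the
circular case it tends to $-\infty$, and in the Haar case it tends to $0$
through positive values, because $L_a(v+\eps)\ge\log(v+\eps)$. Its derivative
at $0$ is positive, so at a maximizer $v$ we have $v>0$ and $L_a'(r)=c'(v)$,
where $r=v+\eps$. Let $s=1/c'(v)-v$. Then $s\ge\eps$ by \eqref{eq:jensen}, and
$r+s-\eps=s+v=1/c'(v)$. We claim that
\begin{equation}\label{eq:b}
L_b'(s)=c'(v),\qquad L_b(s)=\log(s+v)-c(v).
\end{equation}
In the Haar case this is immediate from $s=1/v$ and
$L_b(s)=\frac12\log(1+s^2)$. In the circular case \eqref{eq:semicircle} at
$\zeta=is$ shows that $g=L_b'(s)$ is the positive root of $s=1/g-tg$. Moreover
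$L_b(s)=-\log g-tg^2/2$, since both sides have derivative $g$ in $s$ and are
$\log s+o(1)$ at infinity. For $s=t/v-v$ the root is $g=v/t$, and \eqref{eq:b}
follows.

Thus Theorem~\ref{thm:identity} applies, and it gives
$$
L_{a+b}(\eps)=L_a(v+\eps)-c(v)=\max_{v'\ge0}\,\{L_a(v'+\eps)-c(v')\}.
$$
Let $m=\sup_{v'>0}\{L_a(v')-c(v')\}$. As $L_a$ is increasing,
$$
m\le L_{a+b}(\eps)\le m+c(v+\eps)-c(v).
$$
The last difference is $O(\eps)$, since $c'\le\frac12$ in the Haar case, while
in the circular case $s>0$ forces $v<\sqrt t$. Now let $\eps\to0$.
\end{proof}

To recover the formulae of \cite{BL} we only have to locate the supremum. Write
\begin{gather*}
y=\lambda-a,\qquad K=(y^*y+w)^{-1},\qquad\tilde K=(yy^*+w)^{-1},\\
\Phi(\lambda,w)=\tau(\log(y^*y+w))-k(w),\qquad
U(\lambda)=2\log\Delta(\lambda-a-b).
\end{gather*}
As $-b$ is distributed like $b$, the theorem says that $U=\sup_w\Phi$. Partial
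derivatives of $\Phi$ will be denoted by subscripts, so that
$\Phi_w=\tau(K)-k'(w)$.

In the circular case $\Phi_{ww}<0$, and $\Phi_w$ decreases from
$\|y^{-1}\|_2^2-1/t$ to $-1/t$. In the Haar case
$\Phi=\tau(\log(q\,y^*y+1-q))$. Unless $y$ is unitary, this has negative second
derivative in $q$, and its first derivative decreases from $\|y\|_2^2-1$ at
$q=0$ to $1-\|y^{-1}\|_2^2$ at $q=1$. Let $E$ be the set of $\lambda$ for which
$y$ is unitary in the Haar case, and let $E$ be empty in the circular case. We
conclude that for $\lambda\notin E$ there is $w(\lambda)\in[0,\infty]$ such
that
\begin{equation}\label{eq:sign}
\Phi_w>0\quad\text{for }w<w(\lambda),\qquad
\Phi_w<0\quad\text{for }w>w(\lambda).
\end{equation}
We have $0<w(\lambda)<\infty$ exactly on the set
$$
\Omega=\begin{cases}
\{\lambda:\|(\lambda-a)^{-1}\|_2^{-1}<1<\|\lambda-a\|_2\}&\text{if }b=u,\\
\{\lambda:t\,\|(\lambda-a)^{-1}\|_2^2>1\}&\text{if }b=C_t .
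\end{cases}
$$
There $w(\lambda)$ is the unique root of $\tau(K)=k'(w)$, and $\Phi_{ww}<0$ at
this root.

\begin{Corollary}[{\cite[sections 4 and 5]{BL}}]\label{cor:BL}
\textup{(i)} Let $b=u$. For $\lambda\in\Omega$ the equation
$(1+v)\,\tau((1+v|y|^2)^{-1})=1$ has a unique root $v>0$, and
$$
\log\Delta(\lambda-a-u)=\tfrac12\,\tau(\log(1+v|y|^2))-\tfrac12\log(1+v).
$$
The determinant equals $1$ if $\|y\|_2\le1$, and $\Delta(y)$ if
$\|y^{-1}\|_2\le1$.

\textup{(ii)} Let $v(t)=\inf\{v>0:\tau((|y|^2+v^2)^{-1})\le1/t\}$. If
$\Delta(\lambda-a)>0$, in particular if $\lambda\notin\sigma(a)$, then
$$
\log\Delta(\lambda-a-C_t)=\log\Delta(\lambda-a)
+\frac12\int_0^t\frac{v(s)^2}{s^2}\,ds .
$$
\end{Corollary}
\begin{proof}
For (i) put $v=1/w(\lambda)$. In the two remaining cases the maximum is at
$q=0$ and $q=1$ respectively. In (ii) the maximum is attained at
$w=v(t)^2\le t$. As a supremum of affine functions, $U$ is convex in $1/t$,
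with subgradient $-v(t)^2$. Hence it is locally absolutely continuous in $t$,
with derivative $v(t)^2/t^2$. Finally
$2\log\Delta(y)\le U\le\tau(\log(y^*y+t))$, so $U\to2\log\Delta(y)$ as $t\to0$.
\end{proof}

\subsection{The Brown measure}
If $a$ is a scalar, then $a+u$ is normal and its Brown measure is uniform on a
circle. We leave this case aside.

\begin{Theorem}\label{thm:density}
Let $b=C_t$, or let $b=u$ and $a\notin\IC1$. Then $\Omega$ is open, and
$\mu_{a+b}$ is absolutely continuous, with density zero outside $\Omega$ and
\begin{equation}\label{eq:density}
p(\lambda)=\frac1\pi\left(w\,\tau(K\tilde K)
+\frac{|\tau(yK^2)|^2}{\tau(K^2)+k''(w)}\right)>0,\qquad w=w(\lambda),
\end{equation}
on $\Omega$.
\end{Theorem}
For $b=u$ and normal $a$ this is the density found in \cite[section~4]{BL}.
\begin{proof}
If $\lambda\in E$, then $a$ is normal and $\sigma(a)$, which has at least two
points, lies on the circle of radius one around $\lambda$. So $E$ has at most
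two points. They are not atoms, because $U\ge0$ in the Haar case. We may
therefore work on $\IC\setminus E$. By \eqref{eq:sign} the sets
$\{w(\lambda)>w_0\}$ and $\{w(\lambda)<w_0\}$ are open for $0<w_0<\infty$. Thus
$w(\lambda)$ is continuous with values in $[0,\infty]$, and $\Omega$ is open.
Using $yKy^*=1-w\tilde K$ we compute
\begin{align*}
\Phi_\lambda&=\tau(Ky^*),&\Phi_{\lambda\bar\lambda}&=w\,\tau(K\tilde K),\\
\Phi_{\lambda w}&=-\tau(K^2y^*),&\Phi_{ww}&=-\tau(K^2)-k''(w).
\end{align*}
On $\Omega$ the implicit function theorem shows that $w(\lambda)$ is smooth,
and $\Phi_w=0$ gives
$$
\partial_\lambda U=\Phi_\lambda,\qquad
\partial_{\bar\lambda}\partial_\lambda U
=\Phi_{\lambda\bar\lambda}-|\Phi_{\lambda w}|^2/\Phi_{ww}=\pi p .
$$

It remains to see that there is no mass outside $\Omega$. For $0<\delta<1$ let
$U_\delta$ be the maximum of $\Phi$ over $\delta\le w\le1/\delta$. It is
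attained at the point $w_\delta(\lambda)$ of this interval nearest to
$w(\lambda)$. The function $w_\delta$ is locally Lipschitz. It takes only two
values outside $\Omega_\delta=\{\delta<w(\lambda)<1/\delta\}$, so its gradient
vanishes almost everywhere there. By the chain rule
$\partial_\lambda U_\delta=\Phi_\lambda(\lambda,w_\delta)$, which is again
locally Lipschitz, and as distributions
$$
\partial_{\bar\lambda}\partial_\lambda U_\delta
=\pi p\,1_{\Omega_\delta}+e_\delta,\qquad
e_\delta=\Phi_{\lambda\bar\lambda}(\lambda,w_\delta)\,
1_{\IC\setminus\Omega_\delta}.
$$
By the Cauchy--Schwarz inequality $0\le e_\delta\le w_\delta\,\tau(K^2)$, with
$K$ taken at $w_\delta$. Where $w(\lambda)\ge1/\delta$ this is at most
$\delta$. Where $w(\lambda)\le\delta$ it is at most
$\tau(K)\le k'(\delta)\le k'(0)$. If $w(\lambda)=0$, this bound holds for all
$\delta$, so $\|y^{-1}\|_2<\infty$ and $\delta\,\tau(K^2)\to0$ by dominated
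convergence. Thus $e_\delta$ is uniformly bounded and tends to $0$ pointwise as
$\delta\to0$. Since $U_\delta\uparrow U$ and $\Omega_\delta\uparrow\Omega$, we
obtain $\partial_{\bar\lambda}\partial_\lambda U=\pi p\,1_\Omega$.
\end{proof}

\subsection{The spectrum}
The spectra in \cite{BL} are derived from the following fact, which is taken
there from \cite{HL}. It is also a consequence of Theorem~\ref{thm:main}.

\begin{Proposition}\label{prop:spectrum}
Let $x$ be free from the Haar unitary $u$. Then $u-x$ is invertible if and only
if $\|x\|_2<1$, or $x$ is invertible and $\|x^{-1}\|_2<1$.
\end{Proposition}
\begin{proof}
We may assume that $x\ne0$, and that $u=u_1u_2$ with Haar unitaries $u_1,u_2$
such that $x,u_1,u_2$ are free. By Lemma~\ref{lmm:product} the element
$z=u^*x=u_2^*\cdot u_1^*x$ has spectral radius $\|x\|_2$, and its inverse
$x^{-1}u_1\cdot u_2$, if it exists, has spectral radius $\|x^{-1}\|_2$. So we
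have to show that if $1\notin\sigma(z)$, then $\sigma(z)$ lies strictly on one
side of the unit circle.

The $*$-distribution of $z$ is rotation invariant, so $\sigma(z)$ misses a
neighbourhood of this circle. Let $\Pi$ be the Riesz idempotent of the inner
part of $\sigma(z)$. For small real $\theta$, the function
$\tau(\zeta(\zeta-z)^{-1})$ is constant on the circle $|\zeta|=e^\theta$, hence
equal to its mean $\tau(\Pi)$. At $\zeta=e^\theta$ its real part is the
derivative of $\log\Delta(e^\theta-z)$ in $\theta$. Therefore
$$
2\log\Delta(e^\theta-z)
=\max_{0\le q\le1}\tau\bigl(\log(q\,x^*x+(1-q)e^{2\theta})\bigr)
$$
is affine near $\theta=0$, with slope $2\tau(\Pi)$. Fix a maximizing $q$ for
$\theta=0$. The corresponding convex function of $\theta$ touches this affine
function from below, so the two coincide near $0$. For $0<q<1$ it would be
strictly convex. Hence $q\in\{0,1\}$ and $\tau(\Pi)=1-q$. An idempotent has the
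same trace as its range projection, so $\Pi$ is $0$ or $1$.
\end{proof}

With $x=\lambda-a$ this determines $\sigma(a+u)$. For any $R$-diagonal summand
$uh$ and $\lambda\notin\sigma(a)$ we write
$\lambda-a-uh=u\,(u^*-hy^{-1})\,y$ and take $x=hy^{-1}$. It follows that
$\lambda\notin\sigma(a+uh)$ if and only if
\begin{equation}\label{eq:spectrum}
\|h\|_2\,\|y^{-1}\|_2<1,\qquad\text{or $h$ is invertible and}\quad
\|h^{-1}\|_2\,\|y\|_2<1 .
\end{equation}
For $C_t$ only the first alternative can occur.

\section{Examples}

\begin{Example}[Cyclic groups and $2\times2$ matrices]
Let $u_n$ and $u_\infty$ be the generators of $\IZ_n*\IZ$, where $n\ge2$. Then
$\|\lambda-u_n\|_2^2=1+|\lambda|^2$ and
$(\lambda-u_n)^{-1}=(\lambda^n-1)^{-1}\sum_{j=0}^{n-1}\lambda^ju_n^{n-1-j}$.
Hence the Brown measure of $u_n+u_\infty$ has the density \eqref{eq:density} on
$$
\Omega=\{\lambda:|\lambda^n-1|^2<1+|\lambda|^2+\dots+|\lambda|^{2n-2}\},
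$$
and the spectrum is given by the same inequality with $\le$.

If $a$ is any $2\times2$ matrix and $\mu_+\ge\mu_-$ are the eigenvalues of
$|\lambda-a|^2$, then \eqref{eq:intro} asks for the maximum of a quadratic
polynomial. For $\lambda\in\Omega$ we get
\begin{align*}
\Delta(\lambda-a-u)^4&=\max_q\,(1+q(\mu_+-1))(1+q(\mu_--1))\\
&=\frac{(\mu_+-\mu_-)^2}{4(\mu_+-1)(1-\mu_-)} .
\end{align*}
\end{Example}

\begin{Example}[Elliptic law]
Let $S_\alpha,S_\beta$ be free semi-circular elements of variances
$\alpha\ge\beta>0$. Then $S_\alpha+iS_\beta$ is distributed as $a+C_{2\beta}$,
with $a$ semi-circular of variance $\gamma=\alpha-\beta$. For
$\lambda=\xi+i\eta\in\Omega$ put $\zeta=\xi+i\sqrt{\eta^2+w(\lambda)}$. Then
$K=|\zeta-a|^{-2}$ and $\tau(K)=1/(2\beta)$, so $G=\tau((\zeta-a)^{-1})$
satisfies
$$
\Re G=\tau((\xi-a)K),\qquad \Im G=-\Im\zeta/(2\beta).
$$
The imaginary part of the equation $\zeta=1/G+\gamma G$ now gives
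$|G|^{-2}=\alpha+\beta$, and its real part gives $\Re G=\xi/(2\alpha)$.
Consequently
$$
\partial_\lambda U=\tau(Ky^*)=\frac{\xi}{2\alpha}-\frac{i\eta}{2\beta},\qquad
p=\frac1{4\pi}\left(\frac1\alpha+\frac1\beta\right).
$$
Moreover $\Omega$ lies in the ellipse
$$
\frac{\xi^2}{4\alpha^2}+\frac{\eta^2}{4\beta^2}\le\frac1{\alpha+\beta},
$$
since the left side is less than $|G|^2$. The area of this ellipse is $1/p$, so
the Brown measure is the uniform distribution on it.

The ellipse is also the spectrum. Indeed, it contains $\sigma(a)$, and a point
$\lambda$ outside it stays outside when $\alpha$ and $\beta$ are increased by
the same small $\delta>0$. Hence $2(\beta+\delta)\|(\lambda-a)^{-1}\|_2^2\le1$,
and \eqref{eq:spectrum} applies.
\end{Example}

\end{document}
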